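# A universal square-root law for Greedy online matching in configuration models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noiry, Perchet and Sentenac proved that Greedy, run on a bipartite configuration model with $N$ offline vertices and i.i.d. sub-Gaussian degrees, follows an explicit differential equation up to an error $O(N^{19/20})$. We prove an error bound $O(\sqrt N)$, uniform in time, with Gaussian tails and absolute constants. It holds for every pair of degree sequences and every fixed arrival order, and it is sharp. It extends to arbitrary capacities and to arbitrary matroids, with the rank in place of $N$. For i.i.d. degrees, it gives the limit theorem under finite means alone, with sharp exponents for heavy tails. We also prove the conjecture of the same authors that Greedy beats Ranking on random $d$-regular bipartite graphs for every $d\ge2$, through a general criterion.

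## 1. Introduction

### 1.1 The model

Offline vertices $u=1,\dots,N$ have degrees $d_u$ and capacities $c_u$. Online vertices $k=1,\dots,T$ arrive in this order and have degrees $b_k$. All these numbers are nonnegative integers, and $\sum_k b_k\le m:=\sum_u d_u$. The online half-edges are paired with distinct offline half-edges uniformly at random. Leftover half-edges are discarded.

At each arrival, **Greedy** picks uniformly one of the new edges whose offline endpoint has spare capacity, if there is one. Let $M_k$ be the number of matches after $k$ arrivals.

In the **i.i.d. model** of [NPS], the degrees $d_u\sim\pi_U$ and $b_k\sim\pi_V$ are independent. They have means $\mu_U,\mu_V\in(0,\infty)$ and generating functions $\phi_U,\phi_V$, and $T\mu_V=N\mu_U=:m_0$. Any excess of online half-edges is absorbed by a dummy offline vertex of capacity $0$. Thus $m=\max(\sum_{u\le N} d_u,\sum_k b_k)$ in this model.

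### 1.2 Previous results

The best previous result I know is the main theorem of Noiry, Perchet and Sentenac [NPS]. In the i.i.d. model with sub-Gaussian degrees and unit capacities, it states that

$$
\frac1N\max_k|M_k-\bar x(k)|\le \kappa N^{-1/20}
\quad\text{with probability at least}\quad 1-\zeta N e^{-\xi N^{1/40}}. \tag{1}
$$

Here $\bar x$ is the curve recalled below, and the constants depend on the degree laws. They remark that a moment of order greater than $2$ is enough for their approach, and they extend the limit to capacities. They also show that Greedy beats Ranking in the $2$-regular model. They conjecture this for all $d\ge2$ and ask for a general criterion.

Mastin and Jaillet [MJ] had treated Erdős–Rényi graphs. When online vertices choose their neighbours independently and uniformly, Greedy and Ranking perform equally [MJ, Ar]. The scalar equation for that case also appears in [DFM]. Diallo Aoudi, Moyal and Robin [DMR] prove convergence in probability for Greedy on non-bipartite configuration models, assuming $3.5+\varepsilon$ moments.

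The general differential equation method [Wa] gives square-root errors for finite Lipschitz systems. Its constants depend on the system, so it gives no bound that is uniform over degree sequences.

### 1.3 New results

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. Put

$$
f_b(z)=1-(1-z)^b,\qquad h_b(z)=\frac{f_b(z)}z=\sum_{i=0}^{b-1}(1-z)^i,
$$

$$
\rho(g)=\sum_u \mathbb E\min\bigl(c_u,\mathrm{Bin}(d_u,g)\bigr),\qquad p=\rho'/m,\qquad n=\rho(1).
$$

For unit capacities, $\rho(g)=\sum_u(1-(1-g)^{d_u})$ and $n\le N$. Define

$$
G(0)=0,\qquad mG'(t)=h_{b_k}\bigl(p(G(t))\bigr)\ \text{ for } k-1<t<k,\qquad x(t)=\rho(G(t)). \tag{2}
$$

Since $0\le p\le 1$ and $0\le h_b\le b$ on $[0,1]$, the solution $G$ stays in $[0,1]$. Note that $x'=f_{b_k}(p(G))$ on $(k-1,k)$.

**Theorem 1.** For all degrees and capacities with $n\ge1$, and all $t\ge0$,

$$
\mathbb P\Bigl(\max_{k\le T}|M_k-x(k)|\ge t\sqrt n\Bigr)\le 2e^{-ct^2}.
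$$

The bound does not involve the degrees, the number of edges, or $T$. The online degrees may come in any order fixed before the pairing.

We prove Theorem 1 for every matroid. Take a matroid of rank $n\ge 1$ on a set $H$ of size $m$. Order $H$ uniformly at random and cut off consecutive blocks of sizes $b_1,\dots,b_T$. From each block, Greedy takes the first element outside the span of its earlier choices, if there is one. Let $\rho(g)$ be the expected rank of a set containing each element independently with probability $g$, and define $p$ and $x$ as above. The matching problem is the case where $H$ is the set of offline half-edges and $\operatorname{rk}(S)=\sum_u\min(c_u,|S\cap H_u|)$, with $H_u$ the half-edges at $u$.

Next consider the i.i.d. model with fixed capacities $c_u\in\{1,\dots,L\}$. Let $\bar\rho=\mathbb E\rho$, $\bar p=\bar\rho'/m_0$ and $\bar f(z)=1-\phi_V(1-z)$. Set

$$
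\bar G(0)=0,\qquad m_0\bar G'=\frac{\bar f(\bar p(\bar G))}{\bar p(\bar G)},\qquad \bar x=\bar\rho(\bar G). \tag{3}
$$

The function $\bar f(z)/z=\mathbb E h_{b_1}(z)$ is continuous on $[0,1]$ with values in $(0,\mu_V]$. So (3) has a unique solution on $[0,T]$, with values in $[0,1]$. With $s=t/T$, this is the limit curve of Theorems 1–3 of [NPS]. For unit capacities, $\bar x=N(1-\phi_U(1-\bar G))$.

**Theorem 2.** In the i.i.d. model, let $\mathrm{Err}=N^{-1}\max_k|M_k-\bar x(k)|$ and $\delta=|m/m_0-1|$. For all $t\ge0$,

$$
\mathbb P\bigl(\mathrm{Err}>CL(\delta+t/\sqrt N)\bigr)\le Ce^{-t^2}.
$$

Consequently, for fixed $\pi_U,\pi_V,L$:

1. Finite means suffice for $\mathrm{Err}\to0$ in probability.
2. If both laws have a finite moment of order $\nu\in(1,2]$, then $\mathbb E\,\mathrm{Err}=O(N^{1/\nu-1})$.
3. If both have an exponential moment, there is $c'>0$ such that $\mathbb P(\mathrm{Err}>\varepsilon)\le Ce^{-c'N\varepsilon^2}$ for all $\varepsilon\in(0,1]$.

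Under the hypotheses of (1), the rate $N^{-1/20}$ thus becomes $N^{-1/2}$. At the old accuracy $N^{-1/20}$, the failure probability becomes $e^{-\Omega(N^{9/10})}$. Section 6 shows that these results are sharp.

Finally, **Ranking** gives the offline vertices independent uniform ranks in $[0,1]$ and matches each arrival to its free neighbour of smallest rank.

**Theorem 3.** Consider the i.i.d. model with unit capacities, finite variances and $\pi_V(\{2,3,\dots\})>0$. The final matching sizes of Greedy and Ranking, divided by $N$, converge in probability to constants $\mathsf g$ and $\mathsf r$. Moreover:

- $\mathsf g>\mathsf r$ if $\log\phi_U'$ is strictly concave on $(0,1)$;
- $\mathsf g=\mathsf r$ if it is affine;
- $\mathsf g<\mathsf r$ if it is strictly convex.

For $d$-regular graphs, $\log\phi_U'(z)=\log d+(d-1)\log z$. This proves the conjecture of [NPS] for every $d\ge2$. Poisson offline degrees give a tie. Ranking wins for Poisson mixtures with a positive nonconstant parameter, such as geometric and negative binomial laws.

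**Method.** We expose only the half-edges that Greedy inspects. We replace its success probability by a nonincreasing process, at total cost $O(\sqrt n)$. A stability estimate based on monotonicity and concavity then replaces Gronwall's lemma. This is what removes the dependence on the degrees.

## 2. Two tools

For $v\in\mathbb R^K$, write $\|v\|_*=\max_i|v_1+\dots+v_i|$.

### 2.1 A maximal Efron–Stein inequality

The following proof adapts the semigroup argument of Ivanisvili, van Handel and Volberg [IHV], in the pointwise form they credit to J. Liu.

**Lemma 4.** Let $X=(X_e)$ be a finite family of independent variables, and let $X^{(e)}$ be $X$ with $X_e$ resampled. For a bounded measurable $\mathbb R^K$-valued function $\Phi$, put $V=\sum_e\mathbb E\|\Phi(X)-\Phi(X^{(e)})\|_1^2$. Then

$$
\mathbb E\|\Phi-\mathbb E\Phi\|_*^2\le4\pi^2V,\qquad \mathbb E\|\Phi-\mathbb E\Phi\|_2^2\le V .
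$$

*Proof.* The second bound follows from the Efron–Stein inequality, applied to each coordinate.

For the first, let $\eta_e$ be independent Bernoulli$(\theta)$ variables. Obtain $Y$ from $X$ by resampling the coordinates with $\eta_e=0$. Then $Y$ has the law of $X$ and is independent of $\eta$. Let $\mathbb E_e$ integrate out coordinate $e$, and put $\nabla_e=I-\mathbb E_e$.

The operator $P_\theta\Phi(X)=\mathbb E[\Phi(Y)\mid X]$ equals $\prod_e(\mathbb E_e+\theta\nabla_e)$. Hence $\frac{d}{d\theta}P_\theta=\theta^{-1}\sum_eP_\theta\nabla_e$. Since $\mathbb E[\nabla_e\Phi(Y)\mid X,\eta_e=0]=0$, we also have

$$
\mathbb E[(\eta_e-\theta)\nabla_e\Phi(Y)\mid X]=(1-\theta)P_\theta\nabla_e\Phi(X).
$$

Therefore

$$
\Phi(X)-\mathbb E\Phi=\int_0^1\mathbb E\Bigl[\sum_e(\eta_e-\theta)\nabla_e\Phi(Y)\Bigm|X\Bigr]\frac{d\theta}{\theta(1-\theta)}. \tag{4}
$$

For fixed vectors $v_e$,

$$
\mathbb E\Bigl\|\sum_e(\eta_e-\theta)v_e\Bigr\|_*^2\le4\theta(1-\theta)\sum_e\|v_e\|_1^2 .
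$$

Indeed, the left side is convex in each $v_e$, so it suffices to treat extreme points of $\ell^1$ balls. These are multiples of coordinate vectors. Order the indices $e$ by that coordinate and apply Doob's $L^2$ inequality.

Apply this bound in (4), conditionally on $Y$, using the inequalities of Minkowski and Jensen. The claim follows from $\sum_e\mathbb E\|\nabla_e\Phi\|_1^2\le V$ and $\int_0^1(\theta(1-\theta))^{-1/2}d\theta=\pi$. ∎

### 2.2 Deterministic stability

Given a grid $0=g_0<\dots<g_K=1$, let $\Delta F=(F(g_i)-F(g_{i-1}))_{i\le K}$. Given $n\ge1$ and $w\in[0,1]^K$, define

$$
\Theta(v)=\|v\|_*+\|(w_iv_i)_i\|_*+\sum_i\min\bigl(|v_i|,\,v_i^2/\sqrt n\bigr).
$$

Directly from the definition,

$$
|\Theta(v)-\Theta(v')|\le4\|v-v'\|_1,\qquad \Theta(v+v')\le4\Theta(v)+4\Theta(v'). \tag{5}
$$

Lemma 4, applied to $\Phi$ and to $(w_i\Phi_i)_i$, gives

$$
\mathbb E\,\Theta(\Phi-\mathbb E\Phi)\le4\pi\sqrt V+V/\sqrt n. \tag{6}
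$$

**Proposition 5.** Fix reals $m>0$ and $n\ge1$, integers $b_1,\dots,b_T\ge0$, and a nonincreasing $p:[0,1]\to[0,1]$ such that $\rho(g):=m\int_0^gp$ satisfies $\rho(1)\le n$. There are a grid, weights $w$, and numbers $z_0,\dots,z_T$, depending only on these data, with the following property.

For any nonincreasing $q:[0,1]\to[0,1]$ and any $\gamma_1,\dots,\gamma_T\in[0,1]$, put

$$
A(g)=m\int_0^gq,\qquad y_k=\sum_{l\le k}f_{b_l}(q(\gamma_l)),\qquad \alpha=\max_k|A(\gamma_k)-y_{k-1}|.
$$

Then

$$
\max_k|y_k-z_k|\le\alpha+5\,\Theta(\Delta(A-\rho))+5\sqrt n .
$$

*Proof.* We first record two inequalities for $f=f_b$ that are uniform in $b$. If $a\in(0,1]$ and $a(1+\varepsilon)\in[0,1]$, then

$$
0\le af'(a)\le f(a),\qquad
0\le f(a)+af'(a)\varepsilon-f(a(1+\varepsilon))\le f(a)\min(|\varepsilon|,\varepsilon^2). \tag{7}
$$

All but the last inequality hold because $f$ is concave and nondecreasing with $f(0)=0$. The remainder divided by $\varepsilon^2$ equals $a^2\int_0^1(1-s)|f''(a+sa\varepsilon)|\,ds$. This is nonincreasing in $\varepsilon$, because $|f''|$ is nonincreasing. It is therefore at most its value at $\varepsilon=-1$, which is $f(a)-af'(a)\le f(a)$. For $\varepsilon\ge1$, the remainder is at most $af'(a)\varepsilon\le f(a)\varepsilon$. This proves (7).

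Write $v=\Delta(A-\rho)$ and $\Theta=\Theta(v)$. If $\rho(1)<\sqrt n$, take $K=1$, $w=0$ and $z\equiv0$. Then $y_k\le1+\alpha+A(1)\le1+\alpha+\sqrt n+\Theta$, as required.

Otherwise, let $K=\lfloor\rho(1)/\sqrt n\rfloor$ and $D=\rho(1)/K\in[\sqrt n,2\sqrt n]$. Choose the grid so that $\rho(g_i)=iD$. Let $a_i>0$ and $\hat a_i$ be the averages of $p$ and $q$ on $[g_{i-1},g_i]$. Then $\hat a_i=a_i(1+v_i/D)$. Put $a_{K+1}=\hat a_{K+1}=0$.

*Reference path.* Start from $z_0=\hat z_0=0$. Give step $k$ the type $i(k)=\min(K+1,\lfloor z_{k-1}/D\rfloor+1)$, and set

$$
z_k=z_{k-1}+f_{b_k}(a_{i(k)}),\qquad \hat z_k=\hat z_{k-1}+f_{b_k}(\hat a_{i(k)}).
$$

The types are nondecreasing in $k$ and do not depend on $q$. For $i\le K$, we have $\sum_{k:i(k)=i}f_{b_k}(a_i)\le D+1\le2D$. So (7) gives

$$
w_i:=\frac1{2D}\sum_{k:i(k)=i}a_if_{b_k}'(a_i)\in[0,1].
$$

Expand $\hat z_k-z_k$ using (7). The linear terms of type $i$ all have the same sign and sum to $2w_iv_i$. Hence every partial sum of the linear terms has absolute value at most $2\|(w_iv_i)_i\|_*$. The remainders of type $i$ sum to at most $2\min(|v_i|,v_i^2/D)$. Thus

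$$
\max_k|\hat z_k-z_k|\le2\Theta. \tag{8}
$$

*Comparison.* Since $A$ and $\rho$ are nondecreasing, $\sup|A-\rho|\le\|v\|_*+D$. Hence $|\rho(\gamma_k)-y_{k-1}|\le\alpha+\Theta+D$. Put $r=\alpha+3\Theta+2D$, and let $i=i(k)$.

- Suppose $y_{k-1}-\hat z_{k-1}>r$. Then $\rho(\gamma_k)>z_{k-1}+D\ge iD$. This forces $i\le K$ and $\gamma_k>g_i$, so $q(\gamma_k)\le\hat a_i$. Hence $y-\hat z$ does not increase at step $k$.
- Suppose $y_{k-1}-\hat z_{k-1}<-r$. Then $\rho(\gamma_k)<z_{k-1}-D$, so either $i=K+1$ or $\gamma_k<g_{i-1}$. In both cases $q(\gamma_k)\ge\hat a_i$. Hence $y-\hat z$ does not decrease at step $k$.

The increments of $y-\hat z$ lie in $[-1,1]$, so $|y_k-\hat z_k|\le r+1$ by induction. Together with (8), this proves the proposition. ∎

## 3. The rank process

Give the elements of the matroid independent uniform clocks $X_e\in[0,1]$, and let $H_g=\{e:X_e\le g\}$. Define

$$
R(g)=\operatorname{rk}H_g,\qquad W(g)=\#\{e:e\notin\operatorname{span}H_g\},\qquad Q(g)=\#\{e:e\notin\operatorname{span}(H_g\setminus e)\},
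$$

$$
A(g)=\int_0^gQ(s)\,ds,\qquad B(g)=\int_0^g\frac{W(s)}{1-s}\,ds.
$$

The process $Q$ is nonincreasing. We have $\mathbb ER=\rho$, and Russo's formula gives $\mathbb EQ=\rho'=mp$. In particular, $p$ is nonincreasing with values in $[0,1]$. (In coding theory, $p$ corresponds to the EXIT function [AKB].)

The counting process $R$ has continuous compensator $B$, since each clock that has not rung has hazard rate $1/(1-g)$. Hence

$$
R-B\text{ is a martingale},\qquad\mathbb E(R(1)-B(1))^2=\mathbb ER(1)=n. \tag{9}
$$

**Lemma 6.** $\displaystyle\mathbb E\int_0^1\Bigl|\frac{W(g)}{1-g}-Q(g)\Bigr|\,dg\le4\sqrt n$.

*Proof.* Fix $g$. Let $\omega_e=\mathbf 1\{X_e\le g\}$ and $\chi_e=\mathbf 1\{e\notin\operatorname{span}(H_g\setminus e)\}$. Then $\chi_e$ does not depend on $\omega_e$, and

$$
W-(1-g)Q=\sum_e\chi_e(g-\omega_e).
$$

In the second moment of this sum, the diagonal terms contribute $g(1-g)\rho'(g)$.

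For $e\ne e'$, let $\partial_{e'}\chi_e\in\{0,-1\}$ be the change in $\chi_e$ when $\omega_{e'}$ goes from $0$ to $1$. Integrating over $\omega_e$ and $\omega_{e'}$ shows that the $(e,e')$ term equals

$$
g^2(1-g)^2\,\mathbb E[\partial_{e'}\chi_e\,\partial_e\chi_{e'}]\le-g^2(1-g)^2\,\mathbb E\,\partial_{e'}\chi_e .
$$

By Russo's formula, $\sum_{e\ne e'}\mathbb E\,\partial_{e'}\chi_e=\rho''(g)$. It follows that

$$
\mathbb E\Bigl|\frac{W(g)}{1-g}-Q(g)\Bigr|\le\sqrt{\frac{g\rho'(g)}{1-g}}+\sqrt{-g^2\rho''(g)} .
$$

Concavity gives $g\rho'(g)\le n$, so the first term integrates to at most $2\sqrt n$. Integration by parts gives $\int_0^1-g^2\rho''\le2\int_0^1g\rho'\le2n$. So the second term integrates to at most $\sqrt{2n}$. ∎

**Lemma 7.** For every deterministic grid and weights,

$$
\mathbb E\sup_g|A(g)-R(g)|\le6\sqrt n,\qquad \mathbb E\,\Theta(\Delta(A-\rho))\le C\sqrt n .
$$

Also, $\mathbb E\sup_g|R(g)-\rho(g)|^2\le Cn$.

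*Proof.* The first bound follows from Lemma 6, (9) and Doob's inequality.

Let $S_e\in[0,1]\cup\{\infty\}$ be the first $g$ with $e\in\operatorname{span}(H_g\setminus e)$. Then

$$
R(g)=\operatorname{rk}(H_g\setminus e)+\mathbf 1\{X_e\le g<S_e\}.
$$

Replacing $X_e$ by $X_e'$ therefore changes $\Delta R$ by at most $2\cdot\mathbf 1\{X_e<S_e\}+2\cdot\mathbf 1\{X_e'<S_e\}$ in $\ell^1$. Almost surely, exactly $n$ elements satisfy $X_e<S_e$, namely those at which the rank jumps. So $\Phi=\Delta R$ has $V\le16n$.

Lemma 4, applied on finer and finer grids, now gives the last bound. Inequality (6) gives $\mathbb E\,\Theta(\Delta(R-\rho))\le C\sqrt n$.

By (9), Doob's inequality and orthogonality of martingale increments, $\mathbb E\,\Theta(\Delta(B-R))\le5\sqrt n$. By Lemma 6, $\mathbb E\|\Delta(A-B)\|_1\le4\sqrt n$. The second bound follows from (5) and $A-\rho=(R-\rho)+(B-R)+(A-B)$. ∎

## 4. Proof of Theorem 1

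Let $Z=\max_k|M_k-x(k)|$. Note that $0\le Z\le n$.

### Step 1: expose only what is inspected

In each block, Greedy inspects elements until it takes one or the block ends. Reveal only the inspected elements. (A similar deferred exposure is used for greedy independent sets in [BJL].) The next position inspected is determined by the past, and its entry is uniform among the unrevealed elements. So the inspected elements form an initial segment of a uniform ordering $e_1,\dots,e_m$ of $H$.

We realise this ordering by the clocks of Section 3. Their order statistics $X_{(1)}<\dots<X_{(m)}$ are independent of the ordering. Put $X_{(0)}=0$.

Let $J_k$ be the number of inspections in the first $k$ blocks. Every inspected element is either taken or already spanned. Hence Greedy's choices span all inspected elements, and

$$
M_k=R(X_{(J_k)}). \tag{10}
$$

Put $\mathcal F_j=\sigma(e_1,\dots,e_j)$, $W_j=W(X_{(j)})$, $Q_j=Q(X_{(j)})$ and $q_j=Q_j/m$. These variables are $\mathcal F_j$-measurable. Let $\xi_{j+1}=\mathbf 1\{e_{j+1}\notin\operatorname{span}(e_1,\dots,e_j)\}$. Then

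$$
\hat p_j:=\mathbb E[\xi_{j+1}\mid\mathcal F_j]=\frac{W_j}{m-j}.
$$

Over the interval $[X_{(j)},X_{(j+1)}]$, the integrals of $1/(1-g)$ and of $1$ have means $1/(m-j)$ and $1/(m+1)$. Condition on the ordering in Lemma 6 and use Jensen's inequality. This gives $\mathbb E\sum_{j<m}|\hat p_j-Q_j/(m+1)|\le4\sqrt n$. Since $Q_j\le m$,

$$
\mathbb E\sum_{j<m}|\hat p_j-q_j|\le4\sqrt n+1\le5\sqrt n. \tag{11}
$$

### Step 2: an approximate equation with monotone drift

Put $q=Q/m$, $\gamma_k=X_{(J_{k-1})}$ and $y_k=\sum_{l\le k}f_{b_l}(q(\gamma_l))$. We claim that

$$
\mathbb E\max_k|M_k-y_k|\le9\sqrt n. \tag{12}
$$

Suppose that just before inspection $j+1$ the current block has $r\ge1$ uninspected elements. Give the block the potential $f_r(q_j)$. After the inspection, give it potential $1$ if $\xi_{j+1}=1$, and $f_{r-1}(q_{j+1})$ otherwise. The change in potential is exactly $\kappa_j(\xi_{j+1}-q_j)-\ell_j$, where

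$$
\kappa_j=(1-q_j)^{r-1},\qquad \ell_j=(1-\xi_{j+1})\bigl(f_{r-1}(q_j)-f_{r-1}(q_{j+1})\bigr)\ge0 .
$$

Set $\kappa_j=\ell_j=0$ for $j\ge J_T$. The potential of block $k$ starts at $y_k-y_{k-1}$ and ends at $M_k-M_{k-1}$. Hence

$$
M_k-y_k=\sum_{j<J_k}\kappa_j(\xi_{j+1}-\hat p_j)+\sum_{j<J_k}\kappa_j(\hat p_j-q_j)-\sum_{j<J_k}\ell_j .
$$

Each $\kappa_j\in[0,1]$ is $\mathcal F_j$-measurable. The first sum is therefore a value of a martingale with total variance at most $\sum_j\mathbb E\hat p_j=n$. Its expected maximal absolute value is at most $2\sqrt n$. The second sum is controlled by (11). It remains to show that $\sum_j\ell_j\le2\sqrt n$.

By concavity of $f_{r-1}$,

$$
\ell_j\le(1-\xi_{j+1})\frac{Q_j-Q_{j+1}}{Q_j},
$$

with $\ell_j=0$ if $Q_j=0$.

Now $Q_j-W_j$ counts the elements of $\{e_1,\dots,e_j\}$ that are not spanned by the other elements of this set. This count starts at $0$ and is nonnegative. It rises by at most one when $\xi_{j+1}=1$, which happens $n$ times. When $\xi_{j+1}=0$, we have $W_{j+1}=W_j$, so the count falls by $Q_j-Q_{j+1}$. Therefore

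$$
\sum_j(1-\xi_{j+1})(Q_j-Q_{j+1})\le n.
$$

So the indices with $Q_j\ge\sqrt n$ contribute at most $\sqrt n$ to $\sum_j\ell_j$. Once $Q_j<\sqrt n$, the nonincreasing integer sequence $Q_j$ drops at most $\sqrt n$ more times, and each drop contributes at most $1$. This proves (12).

### Step 3: the mean error

Apply Proposition 5 twice, with the same data $(m,n,b,p)$ and hence the same path $z$.

First use $q$ and $\gamma$ from Step 2. By (10), $\alpha\le\sup|A-R|+\max_k|M_k-y_k|$. Lemma 7 and (12) then give $\mathbb E\max_k|y_k-z_k|\le C\sqrt n$.

Second, the mean value theorem gives $t_k\in(k-1,k)$ with

$$
x(k)-x(k-1)=f_{b_k}\bigl(p(G(t_k))\bigr). \tag{13}
$$

Use $q=p$ and $\gamma_k=G(t_k)$. The resulting sequence is $x(k)$, with $\alpha\le1$ and $\Theta=0$. So $\max_k|x(k)-z_k|\le6\sqrt n$.

Combining these two bounds with (12) gives $\mathbb EZ\le C\sqrt n$.

### Step 4: Gaussian tails

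Now view $Z$ as a function of the original uniform ordering $\sigma$ of $H$. Let $\sigma^{ij}$ be $\sigma$ with positions $i$ and $j$ swapped. We need two facts.

**(a) $|Z(\sigma)-Z(\sigma^{ij})|\le2$.** Consider two runs with current spans $F\subseteq F'$, and feed them the same block. Let $e$ be its first element outside $F$.

- If there is no such element, nothing changes.
- If $e\notin F'$, both runs take $e$.
- If $e\in F'$, the smaller span gains rank one and stays inside $F'$, while the larger gains rank at most one.

So the inclusion persists and the rank gap does not grow. It follows that emptying one block lowers each $M_k$ by $0$ or $1$. Replacing one block by an arbitrary list therefore changes each $M_k$ by at most $1$. A swap affects at most two blocks.

**(b) If Greedy takes neither position $i$ nor position $j$, in both $\sigma$ and $\sigma^{ij}$, then $Z(\sigma)=Z(\sigma^{ij})$.** Indeed, by induction along the positions, the two runs take the same elements at the same positions.

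We use the modified logarithmic Sobolev inequality for random transpositions [GQ, Go]. For every real function $F$ of a uniform ordering of $m$ elements,

$$
\operatorname{Ent}(e^F)\le\frac Cm\sum_{i<j}\mathbb E\Bigl[\bigl(F(\sigma)-F(\sigma^{ij})\bigr)\bigl(e^{F(\sigma)}-e^{F(\sigma^{ij})}\bigr)\Bigr],
$$

where $\operatorname{Ent}(Y)=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$.

Take $F=\lambda Z$ with $0<\lambda\le1$. By (a), each integrand is at most $4e^2\lambda^2e^{\lambda Z(\sigma)}$. By (b) and the symmetry $\sigma\leftrightarrow\sigma^{ij}$, we may restrict to pairs where $i$ or $j$ is taken in $\sigma$, at the cost of a factor $2$. There are at most $nm$ such pairs. Hence

$$
\operatorname{Ent}(e^{\lambda Z})\le C_1n\lambda^2\,\mathbb Ee^{\lambda Z}
$$

for an absolute constant $C_1\ge1$.

Equivalently, the derivative of $\lambda^{-1}\log\mathbb Ee^{\lambda Z}$ is at most $C_1n$. Thus $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{C_1n\lambda^2}$ for $0\le\lambda\le1$. For $0\le s\le n$, the choice $\lambda=s/(2C_1n)$ gives

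$$
\mathbb P(Z\ge\mathbb EZ+s)\le e^{-s^2/(4C_1n)} .
$$

For $s>n$ this probability is zero. Together with Step 3, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

Since $\mathrm{Err}\le L$, we may assume $1\le t\le\sqrt N$, and we need only bound the error on the event $\delta<1/2$. On that event $|m_0/m-1|\le2\delta$.

Let $\rho,p,G,x$ correspond to the realised degrees. Conditionally on the degrees, Theorem 1 gives $\max_k|M_k-x(k)|\le CLt\sqrt N$, except with probability $2e^{-t^2}$. It remains to compare $x$ with $\bar x$.

The derivative of $\mathbb E\min(c_u,\mathrm{Bin}(d,g))$ in $g$ is continuous and nonincreasing, with values in $[0,d]$. By dominated convergence, $\bar p$ is continuous and nonincreasing, with values in $[0,1]$.

Apply Proposition 5 with data $(m_0,\,L^2N,\,b,\,\bar p)$. Its grid, weights and path $z$ depend on the online degrees, but not on the offline degrees.

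*Comparing $x$ with $z$.* Take $q=p$ and $\gamma_k=G(t_k)$ as in (13). Then $y_k=x(k)$, $A=(m_0/m)\rho$ and $\alpha\le1+2\delta LN$. By (5),

$$
\Theta(\Delta(A-\bar\rho))\le\Theta(\Delta(\rho-\bar\rho))+8\delta LN .
$$

Condition on the online degrees only. Then $\Delta(\rho-\bar\rho)$ is a centred function of the independent variables $d_1,\dots,d_N$. Changing one of them moves it by at most $2L$ in $\ell^1$. By (6), the mean of $\Theta(\Delta(\rho-\bar\rho))$ is at most $CL\sqrt N$. By (5) and McDiarmid's inequality, it exceeds $CLt\sqrt N$ with probability at most $e^{-t^2}$. Outside this event, when $\delta<1/2$,

$$
\max_k|x(k)-z_k|\le CL(\delta N+t\sqrt N).
$$

*Comparing $\bar x$ with $z$.* Choose deterministic $\bar t_k\in(k-1,k)$ with $\bar x(k)-\bar x(k-1)=\bar f(\bar p(\bar G(\bar t_k)))$. Take $q=\bar p$ and $\gamma_k=\bar G(\bar t_k)$.

Now $y_k$ is a sum of independent $[0,1]$-valued variables. Its mean is $\bar x(k)$, and its variance is at most $\bar x(T)\le LN$. Since $t\le\sqrt N$, the maximal Bernstein inequality gives $\max_k|y_k-\bar x(k)|\le CLt\sqrt N$, except with probability $2e^{-t^2}$.

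Here $\Theta=0$ and $\alpha\le1+\max_k|y_k-\bar x(k)|$. So Proposition 5 gives $\max_k|\bar x(k)-z_k|\le CLt\sqrt N$. This proves the main inequality.

Finally,

$$
\delta\le\Bigl|\frac{\sum_{u\le N} d_u}{N\mu_U}-1\Bigr|+\Bigl|\frac{\sum_k b_k}{T\mu_V}-1\Bigr|.
$$

Items 1–3 follow, respectively, from the law of large numbers, the von Bahr–Esseen inequality and Bernstein's inequality. ∎

## 6. Sharpness

**Gaussian tails.** Take $N$ offline vertices of degree and capacity $1$, and one of degree $N$ and capacity $0$. Take $2N$ online vertices of degree $1$. Then $n=N$, and $M_N$ is hypergeometric with parameters $(2N,N,N)$ and mean $x(N)=N/2$. So $(M_N-x(N))/\sqrt N$ converges to a nondegenerate Gaussian. Theorem 1 is therefore optimal up to the value of $c$.

**Regular graphs.** Fix $d\ge2$ and unit capacities. For all large $N$ and *every* deterministic sequence $(a_k)$, the $d$-regular model satisfies

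$$
\mathbb E\max_k|M_k-a_k|^2\ge c_dN.
$$

To see this, use the coupling of Section 4 and take $k\le N/2$. In this paragraph, $O(\cdot)$ is a bound in $L^2$ with a constant depending on $d$. By (10), Lemma 7 and the Dvoretzky–Kiefer–Wolfowitz inequality for the clocks, $M_k=\rho(J_k/m)+O(\sqrt N)$. By Theorem 1, $M_k=\rho(G(k))+O(\sqrt N)$. Since $\rho'\ge c_dN$ on $[0,1/2]$, we get $J_k/m=G(k)+O(N^{-1/2})$. The conditional probability of a match at step $k+1$ is therefore

$$
f_d\Bigl(\frac{d(N-M_k)}{m-J_k}\Bigr)+O(1/N)=f_d\bigl((1-G(k))^{d-1}\bigr)+O(N^{-1/2}).
$$

For $N/4\le k\le N/2$ we have $1/(4d)\le G(k)\le1/2$. So the main term is bounded away from $0$ and $1$.

Over $\lfloor\varepsilon N\rfloor$ consecutive such steps, the martingale part of the increment of $M$ has $L^2$ norm at least $c_d\sqrt{\varepsilon N}$. The predictable part is within $C_d\varepsilon\sqrt N$ of a constant in $L^2$. For small fixed $\varepsilon$, the increment thus has variance of order $N$, which proves the claim.

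**Heavy tails.** Let all offline degrees and capacities be $1$. Suppose $\pi_V(1)>0$ and $\mathbb P(b_1>y)\sim\beta y^{-\nu}$, with $\beta>0$ and $1<\nu<2$. Then $\bar x(T)=T\,\mathbb P(b_1\ge1)$. The number of online vertices of positive degree is within $O_{\mathbb P}(\sqrt N)$ of this.

By the stable limit theorem, the dummy vertex has degree at least $N^{1/\nu}$ with probability bounded away from zero. On that event, with high probability, $\Omega(N^{1/\nu})$ online vertices of degree one attach to it and stay unmatched. So $\mathrm{Err}=\Omega(N^{1/\nu-1})$ with probability bounded away from zero. This law has all moments of order below $\nu$, so the exponents in item 2 of Theorem 2 cannot be improved.

## 7. Proof of Theorem 3

Write $\phi=\phi_U$, $\lambda=\phi_U'/\mu_U$, $\psi=\phi_V'/\mu_V$ and $\kappa=\mu_U/\mu_V$. Since the online degrees are i.i.d., we may generate the arrival order by independent uniform arrival times in $[0,1]$.

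**Reduction to a tree.** We use the standard local limit of the bipartite configuration model (see [BLS]). The fixed-radius neighbourhoods of two uniform offline vertices converge jointly to those of two independent Galton–Watson trees. The offspring generating function is $\phi$ at the root, $\psi$ at online vertices, and $\lambda$ at the other offline vertices. The unpaired and dummy half-edges number $o_{\mathbb P}(N)$ and do not affect this limit.

We localise Ranking as is done for greedy independent sets in [KMMS]. Consider the paths $u,v_1,u_1,v_2,\dots,v_j$ along which the arrival times of the online vertices $v_i$ decrease. Whether $u$ is matched is determined by the online vertices on these paths and their neighbours, with their times and ranks.

In the tree, the expected number of such paths from the root with $j$ online vertices is

$$
\mu_U\bigl(\psi'(1)\lambda'(1)\bigr)^{j-1}/j!.
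$$

This tends to $0$, since the variances are finite. So, with probability tending to one as $j\to\infty$, the status of the root is determined by its ball of radius $2j$. The first two moments now show that the final fraction of free offline vertices converges in probability to the probability that the root stays free.

**The equations on the tree.** Let $\Gamma(s,y)$ be the probability that a given online vertex arrives by time $s$ and finds no free child of rank below $y$. This event depends only on the subtree of that vertex.

Consider an offline vertex of rank $y$ that is the root, or whose parent has not yet arrived. It is free at time $s$ exactly when the event above fails for each of its children. Independence of subtrees gives

$$
\Gamma(s,y)=\int_0^s\psi(1-a(t,y))\,dt,\qquad a(t,y)=\int_0^y\lambda(1-\Gamma(t,z))\,dz .
$$

The root is free at time $s$ with probability $F_{\mathsf r}(s)=\int_0^1\phi(1-\Gamma(s,y))\,dy$. Thus $\mathsf r=1-F_{\mathsf r}(1)$. Differentiating,

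$$
F_{\mathsf r}'(s)=-\mu_U\int_0^1\partial_ya(s,y)\,\psi(1-a(s,y))\,dy=-\kappa\bar f(a(s,1)). \tag{14}
$$

For $t<1$ we have $\Gamma(t,\cdot)\le t<1$, so $a(t,\cdot)$ is strictly increasing. The function $\psi$ is strictly increasing by the assumption on $\pi_V$. Hence $\Gamma(s,\cdot)$ is strictly decreasing for every $s>0$. In particular, $F_{\mathsf r}(s)>\phi(0)$ on $[0,1]$.

**Comparison.** Put $\Lambda=\lambda\circ\phi^{-1}$ on $[\phi(0),1]$. By Theorem 2, $\mathsf g=1-F_{\mathsf g}(1)$, where $F_{\mathsf g}(s)=\phi(1-\bar G(sT))$. Equation (3) gives

$$
F_{\mathsf g}'=-\kappa\bar f(\Lambda(F_{\mathsf g})). \tag{15}
$$

Since $\bar f(z)<\mu_Vz$ for $z>0$, we have $\bar G(T)<1$. So $F_{\mathsf g}>\phi(0)$ on $[0,1]$ as well.

We have $\Lambda'(\phi(z))=(\log\phi')'(z)/\mu_U$. Hence $\Lambda$ is strictly concave, affine or strictly convex whenever $\log\phi'$ is. In the strictly concave case, Jensen's inequality gives, for $s>0$,

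$$
a(s,1)=\int_0^1\Lambda\bigl(\phi(1-\Gamma(s,y))\bigr)\,dy<\Lambda(F_{\mathsf r}(s)). \tag{16}
$$

The inequality is strict because $\Gamma(s,\cdot)$ is strictly decreasing.

The function $\tau(w)=\int_w^1dz/(\kappa\bar f(\Lambda(z)))$ is finite and strictly decreasing on $(\phi(0),1]$. By (14)–(16),

$$
\tau(F_{\mathsf r}(1))=\int_0^1\frac{\bar f(a(s,1))}{\bar f(\Lambda(F_{\mathsf r}(s)))}\,ds<1=\tau(F_{\mathsf g}(1)).
$$

Thus $F_{\mathsf r}(1)>F_{\mathsf g}(1)$, that is, $\mathsf g>\mathsf r$. In the affine case (16) is an equality, and in the strictly convex case it is reversed. This gives the other two statements. ∎
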